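\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\PA}{\mathcal P_{\mathcal A}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Expand}{\mathtt{Expand}}

\title{Tight Bounds for Computing the Alternating Cycle Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares and Mascle proved that the alternating cycle decomposition (ACD) of a Muller automaton can be computed in polynomial time from the Zielonka tree of its acceptance condition, and its DAG version from the Zielonka DAG. We determine the polynomials. For an automaton with $m$ transitions and a Zielonka tree with $L$ leaves, we compute the ACD and the associated optimal parity automaton in time $O(Lp\log m)$, where $p\le mL$ is the number of transitions of that parity automaton. From a Zielonka DAG with $z$ nodes and arcs, we compute the ACD-DAG in time $O(mz^2)$, which is unconditionally optimal up to a factor $\log z$. Typeness and the parity index take only time $O(mL\log m)$.

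The worst-case bounds $mL^2$ and $mL$ are tight under the Orthogonal Vectors conjectures for three and two lists, respectively. Moreover, the ACD can be computed in time polynomial in $m$ and truly subquadratic in $L$ if and only if the conjecture for two lists is false.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{From Muller to parity automata.}
Synthesis procedures often produce automata with general Muller conditions, while their game solvers expect parity conditions. The classical conversion is a product with an automaton whose states are the leaves of the Zielonka tree of the condition~\cite{Zie98,CCFL24}. From $m$ transitions and $L$ leaves it produces $mL$ transitions.

The alternating cycle decomposition of Casares, Colcombet and Fijalkow~\cite{CCF21} adapts the Zielonka tree to the cycles of the automaton. It yields the smallest parity automaton obtainable by duplicating states. It also reveals the parity index of the language, and whether the automaton can be relabelled with a Rabin, Streett or parity condition~\cite{CCFL24}. Implementations are described in~\cite{CDMRS22}.

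\paragraph{The cost of the ACD.}
The main theorem of Casares and Mascle~\cite{CM24} says that the ACD is computable in polynomial time from the Zielonka tree. They also compute its folded version, the ACD-DAG, in polynomial time from the Zielonka DAG studied in~\cite{HD08,Hug23}. They state no exponent. Their algorithm collects candidate children for each node and keeps the maximal ones, and a direct count gives a bound cubic in the size of the Zielonka DAG. We know of no later improvement.

The natural target is time close to $mL$, which would make the optimal conversion as cheap as the classical one. We show that this target is met for typeness and the parity index. For the conversion itself it cannot be met unless Orthogonal Vectors (OV) has a fast algorithm.

\paragraph{Related algorithms and lower bounds.}
The parity index has been studied for explicit Muller automata by Wilke and Yoo~\cite{WY96}, and for parity automata by Carton and Maceiras~\cite{CaMa99}. King, Kupferman and Vardi~\cite{KKV01} applied Tarjan's hierarchical clustering~\cite{Tar83} to emptiness of parity automata, and we use the same tool. From~\cite{CM24} we take the idea of looking for children among the components of colour restrictions, and the embedding in Lemma~\ref{lem:embed}. Lower bounds from OV for $\omega$-regular objectives appear in~\cite{CDHL16}. The link between OV and inclusions in a family of sets is known from~\cite{BCH16,GIKW19}.

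\subsection{Contributions}

\begin{description}
\item[1. An output-sensitive algorithm for the ACD.]
We compute the ACD and the optimal parity automaton in time $O(L\log m)$ per transition of that automaton (Theorem~\ref{th:tree}). The parameter $L$ can be replaced by the number of chains in any given chain cover of the Zielonka labels, which may be much smaller (Theorem~\ref{th:basis}). The main difficulty is that sibling cycles overlap, so the usual analysis of heavy paths does not apply.

\item[2. An optimal algorithm for the ACD-DAG.]
We compute the ACD-DAG in time $O(mz^2)$, where $z$ counts the nodes and arcs of the Zielonka DAG (Theorem~\ref{th:dag}). The output can have $\Omega(mz^2/\log z)$ arcs (Proposition~\ref{prop:size}).

\item[3. Typeness and the parity index at the cost of the product.]
Both are computed, without building the ACD, in time $O(mL\log m)$ from the tree and $O(mz\log m)$ from the DAG (Theorem~\ref{th:type}).

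\item[4. Matching lower bounds.]
Under the OV conjectures, the bounds $mL^2$ and $mL$ are tight for every polynomial relation between $m$ and $L$ (Theorem~\ref{th:lower}). With no hypothesis, the best exponent of $L$ for computing the ACD equals the best exponent for a listing version of OV (Theorem~\ref{th:equiv}).
\end{description}

\section{Preliminaries}

\subsection{Automata and their cycles}

A Muller automaton $\A$ has states $Q$, transitions $\Delta$, a colouring $\col\colon\Delta\to\Gamma$, and a family $\F$ of non-empty subsets of $\Gamma$. A run is accepting if the set of colours it sees infinitely often is in $\F$. The \emph{status} of a non-empty set of colours is \emph{accepting} if the set is in $\F$, and \emph{rejecting} otherwise.

We put $n=|Q|$, $m=|\Delta|\ge2$ and $k=|\Gamma|$. We assume that every state has an outgoing transition and every colour occurs, so that $n,k\le m$. This can be arranged by adding $O(n+k)$ transitions.

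A \emph{cycle} is the set of transitions of a non-empty closed walk, and its status is that of its set of colours. The union of two cycles with a common state is a cycle. For $X\subseteq\Gamma$, the \emph{components of $X$} are the maximal cycles whose colours lie in $X$. They have no state in common and are computable in time $O(m)$.

Algorithms are deterministic and run on a word RAM whose words can address the input and the output. Upper bounds are in addition to one linear-time pass over the input.

\subsection{The Zielonka tree and the Zielonka DAG}

The nodes $t$ of the \emph{Zielonka tree} $\Z$ carry labels $\nu(t)\subseteq\Gamma$. The root is labelled $\Gamma$. The children of $t$ are labelled by the maximal non-empty subsets of $\nu(t)$ whose status is opposite to that of $\nu(t)$. We write $L$ for the number of leaves, so $L\le|\Z|\le kL$. Merging nodes with equal labels gives the \emph{Zielonka DAG}. We write $d$ for its number of nodes and $z$ for its number of nodes and arcs together. Both structures are given with the statuses of their labels.

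Every node counts as its own ancestor and descendant. A node $t$ \emph{supports} a non-empty set $K$ if $K\subseteq\nu(t)$ and no child of $t$ has a label including $K$. Two facts are immediate.
\begin{description}
\item[(Z1)] If $t$ supports $K$, then every set between $K$ and $\nu(t)$ is supported by $t$ and has the status of $\nu(t)$.
\item[(Z2)] If $K\subseteq\nu(t)$, then repeatedly moving to a child whose label includes $K$ leads to a descendant of $t$ that supports $K$.
\end{description}

\subsection{The Alternating Cycle Decomposition}

The \emph{ACD} of $\A$ is a forest labelled by cycles. Its roots are the components of $\Gamma$. The children of a node labelled $S$ are the maximal subcycles of $S$ of opposite status. We often identify a node with its label. Merging equal labels gives the \emph{ACD-DAG}. In our outputs, a label is a pointer from which its transitions can be listed in linear time.

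For a state $q$, the \emph{local subtree} $\T_q$ consists of the nodes whose label passes through $q$. For a transition $e$, the subtree $\T_e$ consists of the nodes whose label contains $e$. Let $\lambda_q$ be the number of leaves of $\T_q$. If $q$ lies on no cycle, we give it one dummy leaf.

\paragraph{The ACD-parity-transform.}
Order the nodes of the ACD in preorder. The parity automaton $\PA$ of~\cite[Section~5.2]{CCFL24} has the states $(q,l)$ with $l$ a leaf of $\T_q$. Each transition $e$ from $q$ to $q'$ gives one transition out of each $(q,l)$, on the same letter.

Suppose that $e$ lies on a cycle, and let $u$ be the deepest ancestor of $l$ containing $e$. The priority is the depth of $u$, shifted by a constant for each tree so that accepting nodes get even priorities. The target is $(q',l')$, where $l'$ is the first leaf of $\T_{q'}$ under $u$ that comes after the subtree of the child of $u$ above $l$. If there is no such leaf, or if $u=l$, then $l'$ is the first leaf of $\T_{q'}$ in the subtree of $u$. If $e$ lies on no cycle, then $l'$ is the first leaf of $\T_{q'}$ and the priority is irrelevant.

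Thus the number of transitions of $\PA$ is
\[
p=\sum_{e\in\Delta}\lambda_{\mathsf{source}(e)}.
\]

An \emph{embedding} is a map $\varphi$ from the ACD to $\Z$ such that $\varphi(S)$ supports $\col(S)$, and children of $S$ are sent to descendants of $\varphi(S)$. Embeddings exist by (Z2).

\begin{lemma}[after \cite{CM24}]\label{lem:embed}
An embedding sends incomparable nodes of $\T_q$ to incomparable nodes of $\Z$. In particular $\lambda_q\le L$ and $m\le p\le mL$.
\end{lemma}
\begin{proof}
It suffices to consider distinct siblings $S,S'$ in $\T_q$. If $\varphi(S')$ is a descendant of $\varphi(S)$, then $\varphi(S)$ supports $\col(S\cup S')$. By (Z1), the cycle $S\cup S'$ has the status of $S$, contrary to maximality.
\end{proof}

\paragraph{Typeness and the parity index.}
For these notions, $\A$ is deterministic and complete, and all its states are reachable. It is \emph{Rabin type} if its transitions can be relabelled with an equivalent Rabin condition, and similarly for Streett and parity. The \emph{parity index} is the least number of priorities in a deterministic parity automaton for its language. The height of a tree is the number of nodes on a longest branch.

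\begin{proposition}[{\cite[Section~6]{CCFL24}}]\label{prop:known}
The automaton $\A$ is Rabin type if and only if any two rejecting cycles with a common state have a rejecting union. It is Streett type if and only if the same holds for accepting cycles, and parity type if and only if both hold.

Let $h$ be the largest height of a tree of the ACD. The parity index is $h$ if the roots of all trees of height $h$ have the same status, and $h+1$ otherwise.
\end{proposition}

\section{Computing the Alternating Cycle Decomposition}

\subsection{Statements of the results}

\begin{theorem}[Output-sensitive computation of the ACD]\label{th:tree}
Given $\A$ and the Zielonka tree of its condition, the ACD and $\PA$ can be computed in time $O(Lp\log m)$, and hence in time $O(mL^2\log m)$.
\end{theorem}

The algorithm uses only the following property of the labels.

\begin{definition}
A \emph{basis} is a family $\B$ of non-empty subsets of $\Gamma$, given with their statuses, such that $\Gamma\in\B$ and the following holds. Whenever $\emptyset\ne K\subseteq X\in\B$ and the statuses of $K$ and $X$ differ, some $X'\in\B$ satisfies $K\subseteq X'\subsetneq X$.
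\end{definition}

The Zielonka labels form a basis. So does the family consisting of $\Gamma$, the sets $F\in\F$, and the non-empty sets $F\setminus\{c\}$ with $c\in F\in\F$. Indeed, take $X'=K$ if $K$ is accepting. Otherwise $X\in\F$, and we remove from $X$ a colour outside $K$. Hence a condition given as an explicit list has a basis of size at most $1+(k+1)|\F|$.

A \emph{chain} $X_1\supsetneq\dots\supsetneq X_h$ is stored as the table giving, for each colour, the number of $X_i$ that contain it.

\begin{theorem}[Computation from a chain cover]\label{th:basis}
Given $\A$ and a basis presented as a union of $w$ chains, the ACD and $\PA$ can be computed in time $O(wp\log m)$.
\end{theorem}

Theorem~\ref{th:tree} follows by partitioning $\Z$ into $L$ downward paths. Other covers can be far smaller. If $\F$ consists of the sets of even size, then $L=k!$, whereas $\binom{k}{\lfloor k/2\rfloor}$ chains cover all subsets of $\Gamma$.

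\begin{theorem}[Computation of the ACD-DAG]\label{th:dag}
Given $\A$ and the Zielonka DAG of its condition, the ACD-DAG can be computed in time $O(md^2+ndz)\subseteq O(mz^2)$. From any basis with $d$ members, it can be computed in time $O(md^2)$ plus $n$ products of $d\times d$ Boolean matrices.
\end{theorem}

\subsection{Closed cycles}

Fix a basis $\B$. A cycle is \emph{closed} if it is a component of some member of $\B$.

\begin{lemma}\label{lem:closed}
Let $S$ be a closed cycle.
\begin{enumerate}
\item Every cycle $C\subseteq S$ is included in a closed cycle $S'\subseteq S$ with the status of $C$.
\item If $X\in\B$ has least cardinality among the members having $S$ as a component, then $S$ has the status of $X$.
\end{enumerate}
Consequently, all labels of the ACD are closed, and the children of $S$ are its maximal \emph{closed} subcycles of opposite status.
\end{lemma}
\begin{proof}
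Let $S$ be a component of $X$, and take $X'\in\B$ minimal with $\col(C)\subseteq X'\subseteq X$. By minimality and the definition of a basis, every set between $\col(C)$ and $X'$ has the status of $X'$. So the component $S'$ of $X'$ including $C$ has the status of both $C$ and $X'$. It is included in $S$, since $S\cup S'$ is a cycle with colours in $X$. This proves (1).

For (2), take $C=S$. Then $S'=S$ is a component of $X'$, so $X'=X$. The last assertion follows from (1) by induction on depth.
\end{proof}

Let $\B$ be a union of $w$ chains, and let $H_b$ be the set of components of the members of the $b$th chain. Two cycles of $H_b$ are nested or have no common state, so $H_b$ is a forest under inclusion. The smallest node containing a transition is its \emph{owner}. Every node owns a transition, because it is connected while its children are proper subsets with no common state. Thus at most $|S|$ nodes of $H_b$ are included in any $S\subseteq\Delta$.

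We store each transition at its owner. The transitions of a node can then be listed in linear time by traversing its subtree. A closed cycle may have copies in several forests.

\begin{lemma}[Preprocessing]\label{lem:pre}
In time $O(wm\log m)$ we can compute the forests $H_1,\dots,H_w$, the size and status of each node, and integer names such that two nodes have the same name exactly when they are the same cycle.
\end{lemma}
\begin{proof}
\emph{Forests.} This step is Tarjan's method~\cite{Tar83}. Fix a chain $X_1\supsetneq\dots\supsetneq X_h$. The \emph{level} of a transition is the largest $i$ such that it lies in a component of $X_i$, or $0$ if there is none.

We find the levels recursively, starting with the interval $[0,h]$. A call for $[i,j]$ receives the transitions whose level is in $[i,j]$, with each component of $X_{j+1}$ contracted to a vertex (nothing is contracted if $j=h$). If $i<j$, put $g=\lceil(i+j)/2\rceil$ and keep the transitions with colours in $X_g$. A transition lies on a cycle of this subgraph exactly when its level is at least $g$. These transitions go to the call for $[g,j]$. All others go to the call for $[i,g-1]$, after the strongly connected components of the subgraph have been contracted. Each layer of the recursion takes time $O(m)$, and $h\le m$.

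The components of $X_i$ are the connected pieces formed by the transitions of level at least $i$. So we insert transitions by decreasing level into a union--find structure, and create a node for each class that receives transitions of the current level. This takes time $O(m\log m)$. A node created at level $i$ is a component of $X_i$ and of no smaller member of the chain.

\emph{Names.} We adapt the naming technique of Karp, Miller and Rosenberg~\cite{KMR72}. For $E\subseteq\Delta$, let $H_b|E$ consist of the singletons of $E$ and the non-empty sets $S\cap E$ with $S\in H_b$. It is a forest with fewer than $2|E|$ nodes. We name the nodes of all the forests $H_b|E$ by recursion on $E$, starting with $E=\Delta$. The case $|E|=1$ is trivial.

Split $E$ into halves $E_0,E_1$. One bottom-up traversal of $H_b|E$ builds $H_b|E_0$ and sends each node to its intersection with $E_0$. Namely, discard the leaves outside $E_0$ and the nodes left without leaves, then contract nodes with a single child. Do the same for $E_1$, and name both halves recursively. A set is determined by the names of its two intersections, with $0$ standing for the empty set. Radix sorting these pairs gives names in $[1,2w|E|]$. A call takes time $O(w|E|)$ apart from recursion, for a total of $O(wm\log m)$.

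\emph{Statuses.} Among the nodes with a given name, choose one created at a set $X_i$ of least cardinality. By Lemma~\ref{lem:closed}(2), they all have the status of this $X_i$.
\end{proof}

Write $H_b[S]$ for the subforest of the nodes of $H_b$ included in $S$.

\begin{lemma}\label{lem:restrict}
After preprocessing, the forests $H_1[S],\dots,H_w[S]$ can be computed in time $O(w|S|)$ from a list of the transitions of $S$.
\end{lemma}
\begin{proof}
Each node has a counter, initially its number of children plus the number of transitions it owns. For each $e\in S$, decrement the counter of its owner in each forest. When a counter reaches zero, report the node and decrement the counter of its parent. The reported nodes are exactly those included in $S$. This uses at most $2|S|$ decrements per forest, which we undo at the end.
\end{proof}

\subsection{Main algorithm}

Examining all transitions of every node separately could cost an extra factor equal to the height of the ACD. Instead, Algorithm~\ref{alg:expand} builds a whole branch at once, always moving to a largest child. We call this branch a \emph{spine}. The chosen children are \emph{heavy} and the others are \emph{light}, as in~\cite{ST83}. A \emph{head} is a root or a light child. We call $\Expand$ on every root.

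\begin{algorithm}[ht]
\caption{$\Expand(S)$: building the subtree of the ACD under a head $S$}\label{alg:expand}
\begin{algorithmic}[1]
\State $\mathsf{list}\gets$ the nodes of $H_1[S],\dots,H_w[S]$, by non-increasing size
\State Declare all entries alive and unmarked; $S_0\gets S$; $r\gets0$
\For{$C$ in $\mathsf{list}$}\label{ln:spine}
  \If{$C$ is alive and its status differs from that of $S_r$}
    \State $S_{r+1}\gets C$; attach it as the heavy child of $S_r$
    \State Kill the alive entries not included in $S_{r+1}$, and stamp them with $r$\label{ln:kill}
    \State $r\gets r+1$
  \EndIf
\EndFor
\For{$i=0,\dots,r-1$}
  \For{$C$ in $\mathsf{list}$ with stamp $i$ and status opposite to that of $S_i$}
    \If{$C$ is unmarked}
      \State Attach $C$ as a light child of $S_i$
      \State Mark the entries with stamp $i$ that are included in $C$\label{ln:mark}
    \EndIf
  \EndFor
\EndFor
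\State Clear all stamps and marks, and call $\Expand$ on every light child just attached
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
$\Expand(S)$ builds the subtree of the ACD under $S$.
\end{lemma}
\begin{proof}
During the loop on line~\ref{ln:spine}, the alive entries are those included in $S_r$. Entries strictly included in $S_r$ are smaller than the entry selected last, so they have not yet been scanned. The next selected entry is therefore a largest closed subcycle of $S_r$ of opposite status. By Lemma~\ref{lem:closed} it is a child of $S_r$, and if no entry is selected then $S_r$ is a leaf.

The entries with stamp $i$ are those included in $S_i$ but not in $S_{i+1}$. If $C$ is such an entry, then so is every entry between $C$ and $S_i$. Hence the children of $S_i$ other than $S_{i+1}$ are exactly the maximal cycles among the entries with stamp $i$ and opposite status. The inner loop scans these entries by non-increasing size. It selects one copy of each maximal cycle, and marks every other entry before reaching it. Induction on $|S|$ completes the proof.
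\end{proof}

\subsection{Complexity analysis}

\begin{lemma}\label{lem:cost}
Apart from recursive calls, $\Expand(S)$ takes time $O\bigl(w(|S|+\sum_C|C|)\bigr)$, where $C$ ranges over the light children it attaches. In the same time it can record, for each $e\in S$, the last node of the spine containing $e$.
\end{lemma}
\begin{proof}
The list has at most $w|S|$ entries. We build it by Lemma~\ref{lem:restrict}, and use counting sort both to order it and to group it by stamps. Line~\ref{ln:mark} takes time $O(w|C|)$ by Lemma~\ref{lem:restrict}. It remains to perform all executions of line~\ref{ln:kill} in total time $O(w|S|)$.

We first enumerate the differences $S_r\setminus S_{r+1}$. For each $b$, traverse $H_b[S]$ depth first and write the transitions of $S$ in an array in which every node of $H_b[S]$ occupies an interval. Transitions in no such node go at the end. Keep in each array a window that contains all transitions of $S_r$, initially the whole array.

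Suppose that the selected entry $S_{r+1}$ comes from $H_b$. Its interval lies inside the $b$th window. Scan the rest of that window, delete the transitions not yet deleted, and shrink the window to the interval. This deletes exactly $S_r\setminus S_{r+1}$. No position of any array is scanned twice.

When $e$ is deleted, record $S_r$ for it. Then, in each forest, climb from the owner of $e$ and kill nodes for as long as they are alive entries. Entries above a dead entry are already dead, so this kills every alive entry containing $e$. It costs $O(w)$ plus the number of entries killed, and each entry is killed at most once. Transitions that are never deleted get the last node of the spine as their record.
\end{proof}

The total time is thus $O(w)$ times the sum of the sizes of the heads. A light child can be almost as large as its parent. However, it then shares most of its transitions with its heavy sibling, and $\PA$ contains extra copies of those transitions.

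\begin{lemma}[Total size of the heads]\label{lem:heads}
The sum of $|S|$ over all heads $S$ is at most $p\,(3+\log_{3/2}m)$.
\end{lemma}
\begin{proof}
Let $\lambda_e$ be the number of leaves of $\T_e$. These leaves are pairwise incomparable nodes of $\T_{\mathsf{source}(e)}$, so $\sum_e\lambda_e\le p$. The roots contribute at most $m\le p$. For a light child $C$, write $C^+$ for its heavy sibling, so that $|C^+|\ge|C|$.

First consider the light children with $|C\cap C^+|\ge|C|/2$. Fix $e$. At an inner node of $\T_e$ with $j$ children in $\T_e$, at most $j-1$ light children $C$ satisfy $e\in C\cap C^+$. Summing over the inner nodes gives at most $\lambda_e$ such children. Therefore
\[
\sum_C|C|\;\le\;2\sum_C|C\cap C^+|\;\le\;2\sum_e\lambda_e\;\le\;2p .
\]

Now consider the other light children. The parent of such a child $C$ has size at least $|C^+|+|C\setminus C^+|>\frac32|C|$. So each branch of $\T_e$ contains at most $\log_{3/2}m$ of them, and $e$ belongs to at most $\lambda_e\log_{3/2}m$ of them. Their total size is at most $p\log_{3/2}m$.
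\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:basis}]
Since $m\le p$, Lemmas~\ref{lem:pre}--\ref{lem:heads} give the ACD in time $O(wp\log m)$. A spine with head $S$ has at most $|S|$ nodes and produces $|S|$ records. So there are $O(p\log m)$ nodes and records in all. We build $\PA$ in time linear in this number.

The records of $e$ are nodes of $\T_e$, and they include all its leaves. Radix sort the records by transition and then by preorder, and drop each one that is an ancestor of the next record of the same transition. This leaves the sorted list of leaves of each $\T_e$. As $\T_q$ is the union of the $\T_e$ with $e$ leaving $q$, the same procedure lists the leaves of each $\T_q$. Next, preprocess the ACD in linear time for constant-time queries of lowest common ancestors~\cite{HT84} and level ancestors~\cite{BF04}.

Consider the copy, leaving $(q,l)$, of a transition $e$ that lies on a cycle. Let $l^-$ be the last leaf of $\T_e$ not after $l$, and $l^+$ the first one after $l$. Subtrees are intervals in preorder. Hence the deepest ancestor $u$ of $l$ containing $e$ is the deeper of the lowest common ancestors of $l$ with $l^-$ and with $l^+$, ignoring one that does not exist. A level ancestor query gives the child of $u$ above $l$, and two successor searches among the leaves of $\T_{q'}$ give the target.

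There are thus two rounds of $O(p)$ searches in sorted lists. All searches of one round are answered together by radix sorting them with the lists.
\end{proof}

\subsection{Computing the ACD-DAG}

For the ACD-DAG we work in the opposite direction, and find all parents of a cycle at once.

\begin{proof}[Proof of Theorem~\ref{th:dag}]
Let $\B$ be the given basis, or the set of nodes of the Zielonka DAG. Compute the components of all $d$ members. For each component $S$ and each $X\in\B$, record whether $\col(S)\subseteq X$. This takes time $O(m)$ per pair of members, so $O(md^2)$ in all.

Write $S_q(X)$ for the component of $X$ through $q$, when it exists. We have $S_q(Y)\subseteq S_q(X)$ if and only if $\col(S_q(Y))\subseteq X$. So, in time $O(d^2)$ per state, we obtain all inclusions and equalities among the closed cycles through that state. Lemma~\ref{lem:closed}(2) then gives their statuses. We identify copies of a closed cycle at its least state. There are at most $nd$ closed cycles.

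Fix a closed cycle $S$, with least state $q$. Call $Y\in\B$ a \emph{blocker} if $S_q(Y)$ strictly includes $S$ and has the same status. Let $P=S_q(X)$ include $S$ and have the opposite status. By Lemma~\ref{lem:closed}, $S$ is a child of $P$ if and only if no blocker $Y$ has $S_q(Y)\subseteq P$. For a fixed $q$, one Boolean matrix product performs all these tests. This proves the second bound, up to the final step below.

In the Zielonka DAG, we claim that $S$ is a child of $P$ if and only if no descendant of $X$ is a blocker. A blocker $Y$ below $X$ has $S_q(Y)\subseteq P$, so it prevents $S$ from being a child. Conversely, suppose that $S\subsetneq C\subseteq P$ for a cycle $C$ with the status of $S$. By (Z2), some descendant $Y$ of $X$ supports $\col(C)$. By (Z1), $S_q(Y)\supseteq C$ has the status of $C$, so $Y$ is a blocker.

One backward search from the blockers therefore finds all parents of $S$ in time $O(z)$. This gives $O(ndz)$ over all $S$. Finally, in both cases, we keep the cycles reachable from the components of $\Gamma$.
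\end{proof}

\section{Typeness and the parity index}

In a Zielonka tree or DAG, a \emph{junction} is the root, a leaf, or a node with several children or several parents. A \emph{segment} is a downward path from a junction to the next one, including both ends. If there is only one node, it forms the only segment. The number $s$ of segments is less than $2L$ for the tree and at most $z$ for the DAG.

\begin{theorem}[Typeness and the parity index]\label{th:type}
Given $\A$ and a Zielonka tree or DAG with $s$ segments, we can decide whether $\A$ is Rabin, Streett or parity type, and compute its parity index, in time $O(ms\log m)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pre} with the segments as chains. The rest takes time $O(ms)$ and relies on Proposition~\ref{prop:known}.

\emph{Parity index.} Form the union of the forests $H_b$, identifying nodes with the same name. This is a DAG $\Lambda$ with at most $ms$ arcs, each going from a cycle to a proper subcycle. Give an arc weight $1$ if its ends have different statuses, and weight $0$ otherwise. We claim that the height of the ACD tree with root $S$ is one plus the largest weight of a path from $S$ in $\Lambda$. Dynamic programming then gives all heights.

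A path of weight $j$ gives a decreasing sequence of $j+1$ cycles with alternating statuses, starting at $S$. Its second cycle lies in a child of $S$ and can be replaced by that child. Continuing in this way yields a downward path of $j+1$ nodes in the ACD.

Conversely, let $C$ be a child of $P$ in the ACD, and let $P$ be a component of $\nu(t)$. Descend from $t$ as in (Z2) to a node supporting $\col(C)$, and consider at each node the component including $C$. Consecutive components are equal, or are parent and child in the forest of a segment. The last component is included in $P$ and has the status of $C$, so it equals $C$ by maximality. Thus $\Lambda$ has a path from $P$ to $C$, of weight at least $1$. The claim follows.

\emph{Typeness.} For a junction $t$, let $R_t$ be the union of all rejecting cycles with colours in $\nu(t)$. By (Z1) and (Z2), it is the union of the rejecting components of the labels of the descendants of $t$. For a leaf it is computed directly. Otherwise it is the union, over the segments $b$ going from $t$ to a junction $t'$, of $R_{t'}$ and the rejecting nodes of $H_b$. All the sets $R_t$ are thus computed bottom-up in time $O(m)$ per segment.

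We claim that $\A$ is Rabin type if and only if the following holds at every junction $t$ with an accepting label: each maximal cycle inside $R_t$ has its colours in the label of some child of $t$. Testing this takes time $O(m)$ per child of a junction, so $O(ms)$ in all.

Suppose that $\A$ is Rabin type. A maximal cycle inside $R_t$ is a connected union of rejecting cycles, so it is rejecting. Its colours therefore lie in the label of a child of $t$.

Suppose instead that two rejecting cycles $C,C'$ with a common state have an accepting union. Let $t$ support $\col(C\cup C')$, so that $\nu(t)$ is accepting. Each of $\col(C)$ and $\col(C')$ lies in the label of a child of $t$, but no child's label includes both. Hence $t$ is a junction, and the maximal cycle inside $R_t$ including $C\cup C'$ fails the test.

The Streett case is symmetric, and the two tests together decide parity typeness.
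\end{proof}

\section{Lower bounds}

For $N\ge2$, let $I$ and $J$ be disjoint copies of $\{1,\dots,\lceil\log_2N\rceil\}\times\{0,1\}$. Binary notation gives $N$ distinct subsets $I_1,\dots,I_N$ of $I$, each of size $|I|/2$. They are non-empty, proper and pairwise incomparable. Define $J_1,\dots,J_N\subseteq J$ in the same way.

\subsection{The size of the ACD-DAG}

Casares and Mascle bound the number of nodes of the ACD-DAG by $nd$. Its arcs can be much more numerous, which makes Theorem~\ref{th:dag} optimal up to a logarithmic factor.

\begin{proposition}[Size of the ACD-DAG: worst case]\label{prop:size}
For all $M\ge1$ and $N\ge2$, there is a deterministic Muller automaton with $m=\Theta(M\log N)$ and $z=\Theta(N)$ whose ACD-DAG has at least $MN^2=\Omega(mz^2/\log z)$ arcs.
\end{proposition}
\begin{proof}
Let $\Gamma=I\sqcup J\sqcup\{\star\}$. A set $K$ that meets $I$ is accepting when $K\cap I$ is included in no $I_i$. A set $K$ that avoids $I$ is accepting when $\star\in K$ or $K$ is included in some $J_j$. The successive levels of the Zielonka DAG are
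\[
\Gamma;\qquad I_i\cup J\cup\{\star\}\ \ (i\le N);\qquad J\cup\{\star\};\qquad J;\qquad J_j\ \ (j\le N).
\]
It has $2N+3$ nodes and $3N+1$ arcs.

Take $M$ states in a line, joined by transitions of colour $\star$. Give each state one loop for each colour of $I\cup J$, and give the last state a loop of colour $\star$ leading nowhere else only through one extra final state. At each of the $M$ states, the root of the ACD-DAG has colours $I\cup J$, and its children have colours $I_i\cup J$. The maximal accepting subsets of $I_i\cup J$ are $J_1,\dots,J_N$. This gives $N^2$ arcs per state.
\end{proof}

\subsection{Reductions from Orthogonal Vectors}

The problem $j$-OV receives $j$ lists of $N$ subsets of a set $U$ of size $\delta$. It asks whether one can choose a set from each list so that their intersection is empty. The \emph{$j$-OV conjecture}, in its moderate-dimension form (see~\cite{GIKW19,ABDN18}), says that for no $\varepsilon>0$ can this be decided in time $\delta^{O(1)}N^{j-\varepsilon}$. We write OV for $2$-OV. We do not use the Strong Exponential Time Hypothesis, whose refutation has been announced~\cite{ETH26}. To our knowledge, the conjectures just stated remain open.

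The conjecture extends to lists of lengths $\lceil N^{\beta_1}\rceil,\dots,\lceil N^{\beta_j}\rceil$, for fixed $\beta_i\ge0$ not all zero. It rules out time $\delta^{O(1)}N^{\beta_1+\dots+\beta_j-\varepsilon}$, since a balanced instance can be cut into blocks of these lengths.

Write $x\approx y$ when $x/y$ and $y/x$ are bounded by a fixed polynomial in $k$.

\begin{theorem}[Tightness of the bounds]\label{th:lower}
Fix $\alpha,\varepsilon>0$. The following hold even for strongly connected, complete, deterministic automata with $m\approx L^\alpha$, whose Zielonka tree is given and has height at most $3$.
\begin{enumerate}
\item Let $\gamma\ge1$ and $\alpha\le\gamma\le\alpha+1$. Under the $3$-OV conjecture, neither the ACD nor $\PA$ can be computed in time $k^{O(1)}(Lp)^{1-\varepsilon}$, even when $p\approx L^\gamma$. For $\gamma=\alpha+1$, this rules out time $k^{O(1)}(mL^2)^{1-\varepsilon}$.
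\item Under the OV conjecture, none of the following can be computed in time $k^{O(1)}(mL)^{1-\varepsilon}$, even when $p\le6m$: the ACD, $\PA$, the parity index, and each of the three typeness properties.
\end{enumerate}
\end{theorem}

The Zielonka DAGs in the proof have $z=\Theta(L)$, so the bounds also hold for the DAG representation, with $z$ in place of $L$.

\begin{proof}
Both automata have input alphabet $\Gamma$, and $\Gamma$ is a rejecting set. They consist of \emph{base states} arranged in a ring. Each base state is joined to the next by a \emph{link}, a path of $k$ steps that shows every colour whatever letters are read. At a base state, each letter not mentioned below enters the link, with its own colour. A cycle that uses a link sees all colours, and so is rejecting. In both constructions $k=\delta+O(\log N)$, and there are $\Theta(k^2)$ transitions per base state.

\smallskip
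\emph{(1)} Take a $3$-OV instance with lists $(a_i)_{i\le N}$, $(b_j)_{j\le N}$ and $(c_l)_{l\le M}$, where $M=\lceil N^{\gamma-1}\rceil$. Let $\Gamma=U\sqcup I\sqcup J\sqcup\{\star\}$, and put
\[
X_i=a_i\cup I_i\cup\{\star\},\qquad Y_j=(U\setminus b_j)\cup I\cup J_j .
\]
A set is accepting if it is included in some $X_i$ or $Y_j$. These $2N$ sets are pairwise incomparable, so the Zielonka tree is a root with $L=2N$ leaves.

For each $l$, create a base state $q_l$ on which every letter of $c_l\cup I\cup J$ loops, with its own colour. Add $\lceil N^\alpha\rceil$ base states without loops. The ACD is a root whose children are all leaves. The children at $q_l$ correspond to the maximal sets among
\[
(a_i\cap c_l)\cup I_i\quad(i\le N),\qquad (c_l\setminus b_j)\cup I\cup J_j\quad(j\le N).
\]
These sets are distinct. The only possible inclusion is that of the $i$th set of the first kind in the $j$th set of the second kind, and it holds exactly when $a_i\cap b_j\cap c_l=\emptyset$. Therefore
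\begin{equation}\label{eq:count}
\lambda_{q_l}=2N-\bigl|\{\,i : a_i\cap b_j\cap c_l=\emptyset\text{ for some }j\,\}\bigr| .
\end{equation}
All other local subtrees have one leaf. So the number of leaves of the ACD, or the number of states of $\PA$, decides the instance.

We have $m\approx M+N^\alpha\approx N^\alpha$ and $p\approx MN+N^\alpha\approx N^\gamma$. Hence $Lp\approx MN^2$, while the construction takes time $k^{O(1)}N^\gamma$. An algorithm as in (1) would contradict the conjecture.

\smallskip
\emph{(2)} Take an OV instance with lists $(a_i)_{i\le N}$ and $(c_l)_{l\le M}$, where $M=\lceil N^\alpha\rceil$. Let $\Gamma=U\sqcup I\sqcup\{1,2,3\}$ and $Y_i=(U\setminus a_i)\cup I_i$. A set is accepting if it contains exactly two of $1,2,3$ and its other colours lie in some $Y_i$. The root of the Zielonka tree has the $3N$ children $Y_i\cup\{x,y\}$, with $x\ne y$ in $\{1,2,3\}$. Each of these has the two leaves $Y_i\cup\{x\}$ and $Y_i\cup\{y\}$. Thus $L=6N$.

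For each $l$, create a base state $q_l$ and a path ending at $q_l$ that shows the colours of $c_l$ whatever letters are read. From $q_l$, each letter $x\in\{1,2,3\}$ leads with colour $x$ to the start of this path. The cycles of this gadget all pass through $q_l$. Their colour sets are exactly the sets $c_l\cup K$ with $\emptyset\ne K\subseteq\{1,2,3\}$. Such a cycle is accepting if and only if $|K|=2$ and $c_l$ is disjoint from some $a_i$.

If there is no disjoint pair, all cycles are rejecting. The ACD is then a single node, $\PA$ has $n$ states, $\A$ has all three types, and the parity index is $1$. If there is a disjoint pair, the cycles with $K=\{1\}$ and $K=\{2\}$ violate Rabin typeness, and those with $K=\{1,2\}$ and $K=\{1,3\}$ violate Streett typeness. The ACD then has height $3$, so the parity index is $3$, and $\PA$ has more than $n$ states.

In both cases every local subtree has at most six leaves, so $p\le6m$. Finally $mL\approx MN$, while the construction takes time $k^{O(1)}(M+N)$. An algorithm as in (2) would contradict the conjecture.
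\end{proof}

\begin{remark}\label{rem:range}
As $m\le p\le mL$, the only range of exponents not covered is $\alpha<\gamma<1$. There we have a reduction from a less standard problem, a lopsided form of Hitting Set~\cite{AVW16}: given $N$ sets $a_i$ and $\lceil N^\gamma\rceil$ sets $b_j$, does some $a_i$ meet every $b_j$? Apply construction (1) to these lists, with the single third set $c_1=U$. If the answer is no, the ACD has exactly $\lceil N^\gamma\rceil$ leaves and $p\approx N^\gamma$. Otherwise it has more leaves. An algorithm with running time $k^{O(1)}(Lp)^{1-\varepsilon}$, stopped when it exceeds its budget for the first case, would therefore solve this problem polynomially faster than $N^{1+\gamma}$.
\end{remark}

\subsection{An equivalence with Orthogonal Vectors}

The problem \emph{All-OV} receives two lists of $N$ subsets of $U$, and asks for all sets of the first list that are disjoint from some set of the second. Let $\kappa_{\mathrm{OV}}$ be the infimum of the $\kappa\ge1$ for which it can be solved in time $\delta^{O(1)}N^\kappa$. Let $\kappa_{\mathrm{ACD}}$ be the infimum of the $\kappa\ge1$ for which the ACD can be computed from the Zielonka tree in time $m^{O(1)}L^\kappa$.

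\begin{theorem}[The exponent of the ACD]\label{th:equiv}
We have $\kappa_{\mathrm{ACD}}=\kappa_{\mathrm{OV}}$. This number is $2$ if the OV conjecture holds, and less than $2$ otherwise.
\end{theorem}
\begin{proof}
Apply construction (1) of Theorem~\ref{th:lower} with the single third set $c_1=U$ and no additional base states. Then $m=O((\delta+\log N)^2)$ and $L=2N$. As in~\eqref{eq:count}, the set $a_i\cup I_i$ gives a leaf of the ACD exactly when $a_i$ is disjoint from no $b_j$. Hence $\kappa_{\mathrm{OV}}\le\kappa_{\mathrm{ACD}}$.

Conversely, suppose that All-OV can be solved with exponent $\kappa$. We can then find the maximal members of a list of $N'$ subsets of $\Delta$ in time $m^{O(1)}N'^{\,\kappa}$. Remove duplicates by sorting, and for each $j\le m$ run All-OV on the sets of size $j$ and the complements of the larger sets.

We build the ACD from the top, together with an embedding $\varphi$. Let $P$ be a node, and let $z_P$ be the size of the subtree of $\Z$ under $\varphi(P)$. For each node $t$ of that subtree with status opposite to that of $P$, compute the maximal subcycles of $P$ with colours in $\nu(t)$. Keep as candidates those whose colour set is supported by $t$. There are at most $nz_P$ candidates, and they are found in time $m^{O(1)}z_P$.

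By (Z1), all candidates have status opposite to that of $P$. By (Z1) and (Z2), every subcycle of $P$ of opposite status is included in a candidate. So the children of $P$ are the maximal candidates. We find them in time $m^{O(1)}z_P^{\kappa}$, and let $\varphi$ send each child to a node $t$ that produced it.

By Lemma~\ref{lem:embed}, the nodes of $\T_q$ at a fixed depth have disjoint subtrees under their images. There are $n$ states and at most $k$ depths, so $\sum_Pz_P\le nk|\Z|\le nk^2L$. As $\kappa\ge1$, the total time is at most $m^{O(1)}(\sum_Pz_P)^\kappa=m^{O(1)}L^\kappa$. Hence $\kappa_{\mathrm{ACD}}\le\kappa_{\mathrm{OV}}$.

Clearly $\kappa_{\mathrm{OV}}\le2$, with equality under the OV conjecture. The converse is the standard block argument of~\cite{VW18,AVW16}. Suppose that OV can be solved in time $\delta^{O(1)}N^{2-\varepsilon}$, and cut both lists into blocks of size $\lceil\sqrt N\rceil$. For each pair of blocks, as long as they contain a disjoint pair, locate its first member by binary search, report it, and remove it from its list. This makes $O(N\log N)$ calls on lists of length at most $\lceil\sqrt N\rceil$, so $\kappa_{\mathrm{OV}}\le2-\varepsilon/2$.
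\end{proof}

\section{Conclusion}

The polynomial-time theorems of Casares and Mascle can be made tight. Up to a logarithmic factor, typeness and the parity index cost no more than the classical product with the Zielonka tree. The ACD and the optimal parity automaton cost one further factor $L$ in the worst case, and removing a polynomial part of that factor is equivalent to refuting the OV conjecture when polynomial factors in $m$ are ignored. For the ACD-DAG, the quadratic dependence is forced by the size of the output.

Three questions remain. We do not know whether the factor $\log m$ in Theorem~\ref{th:tree} is needed. When $p$ lies polynomially between $m$ and $L$, our only evidence for the optimality of the bound $Lp$ is Remark~\ref{rem:range}. Finally, Theorems~\ref{th:basis} and~\ref{th:dag} apply to conditions given as explicit lists, but we have not proved them optimal for that representation.

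\end{document}
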